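\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{hyperref}

\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tail}{\mathsf{tail}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Elementary Algorithms for Learning Fourier-sparse Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x(t):=\sum_{j=1}^k \alpha_j e^{2\pi\bi f_jt}$ have arbitrary frequencies in $[-F,F]$ and be observed in $[-T,T]$ under adversarial $\ell_2$ noise. Cai, Chen, Shao, and Wang showed how to interpolate $x$ with $m=\tilde O(k^{3.75})$ samples in $\tilde O(m^\omega)$ time, and with $m=\tilde O(k^3)$ under a growth bound that was proved by Zhang. We give a short, self-contained proof of their theorem.
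\begin{enumerate}
\item Our first algorithm takes $m=\tilde O(k^3)$ samples and $\tilde O(m^2)$ time. Its output has the same form as theirs: $O(k)$ waves multiplied by polynomials of degree $\tilde O(k^2)$.
\item The same procedure, run on dyadic pieces of the window, needs only $\tilde O(k)$ samples. This is the sample complexity of a later paper by those authors.
\end{enumerate}
The key observation is that averaging over a short random time shift annihilates a Fourier-sparse signal whose frequencies are far from zero. It follows in a few lines that a smoothly truncated signal has a nearly sparse Fourier \emph{series}, however its frequencies cluster. Beyond calculus, the proof needs only Parseval's identity and the inequalities of Cauchy--Schwarz, Markov, and Chebyshev.
\end{abstract}

\section{Introduction}
A signal $x(t):=\sum_{j=1}^k\alpha_je^{2\pi\bi f_jt}$ with real frequencies $f_j\in[-F,F]$ is called $k$-Fourier-sparse. We may query $y(t):=x(t)+\eta(t)$ at points of a time window $[-T,T]$, where the noise $\eta$ is any square-integrable function fixed in advance. Write $\|g\|_I^2:=\int_I|g(t)|^2\,\mathrm dt$. The goal is an \emph{interpolation} $\tilde x$ with
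\begin{equation}\label{eq:goal}
\|\tilde x-x\|_{[-T,T]}^2=O\big(\epsilon\cdot\|x\|_{[-T,T]}^2+\|\eta\|_{[-T,T]}^2\big).
\end{equation}

For frequencies on the grid $\Z/2T$, this is the well-understood sparse Fourier transform problem \cite{GGIMS,AGS,GMS,HIKP}. Off the grid, nearby waves can cancel almost completely, so the amplitudes may be arbitrarily large compared with $\|x\|_{[-T,T]}$. One therefore cannot approximate the waves one at a time.

Chen, Kane, Price, and Song \cite{CKPS} gave the first efficient algorithm without a frequency gap. Song, Sun, Weinstein, and Zhang \cite{SSWZ} reduced the number of samples to $\tilde O(k^4)$.\footnote{$\tilde O$ hides factors $(\log\frac{kFT}{\epsilon})^{O(1)}$, and $\omega\ge2$ is the exponent of matrix multiplication. Without loss of generality, $FT\ge1$ and $0<\epsilon\le1/2$.} The main theorem of Cai, Chen, Shao, and Wang \cite[Theorem 7.1]{CCSWa}, which combines their Theorems 1.2 and 1.4, achieves \eqref{eq:goal} for constant $\epsilon$ with $m=\tilde O(k^{3.75})$ samples and $\tilde O(m^\omega)$ time. Its output is a sum of $O(k)$ waves times polynomials of degree $\tilde O(k^{2.75})$. The theorem also gives $m=\tilde O(k^3)$ under a conjecture on the growth of $x$ outside the window, which Zhang proved \cite{Zhang}. A later paper \cite{CCSWb} reaches $\tilde O(k)$ samples and time through a Haar--Fourier basis.

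These results rest on a considerable body of tools for exponential sums and sparse recovery. How much of it does the theorem need?

\subsection{Our Results}
We derive the theorem from three elementary lemmas, all proved here.

\begin{theorem}\label{thm:main}
Given $k$, $F$, $T$, and $\epsilon$, there is an algorithm that takes $m=\tilde O(k^3/\epsilon)$ samples of $y$ and $\tilde O(m^2)$ time, and whose output satisfies \eqref{eq:goal} with probability $0.99$. The output is $\tilde x(t)=\sum_{j=1}^{\ell}e^{2\pi\bi\tilde f_jt}q_j(t)$ with $\ell\le3k$ and polynomials $q_j$ of degree $\tilde O(k^2/\epsilon)$.
\end{theorem}

Because $\omega\ge2$, this contains both parts of \cite[Theorem 7.1]{CCSWa}, together with the output form in \cite[Theorem 1.2]{CCSWa}. The same lemmas give a nearly linear sample complexity.

\begin{theorem}\label{thm:linear}
Given $k$, $F$, $T$, and $\epsilon$, there are algorithms that take $\tilde O(k)$ samples of $y$, satisfy \eqref{eq:goal} with probability $0.99$, and output respectively
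\begin{enumerate}
\item a piecewise trigonometric polynomial with $\tilde O(k)$ terms, in $\tilde O(k^2)$ time;
\item a signal of the form in Theorem~\ref{thm:main}, in $\tilde O(k^6/\epsilon^2)$ time;
\item a $k$-Fourier-sparse signal, in $(kFT/\epsilon)^{O(k)}$ time.
\end{enumerate}
\end{theorem}

In particular, this implies the remaining result of that paper, the $\tilde O(k^2)$ sample bound of \cite[Theorem 1.1]{CCSWa}. The bound $\tilde O(k)$ was first obtained in \cite{CCSWb}, for constant $\epsilon$. Our contribution is the proof. Table~\ref{tab} compares the bounds.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Results & samples & time\\
\hline
\cite{SSWZ} & $\tilde O(k^4)$ & $\tilde O(k^{4\omega})$\\
\cite[Theorem 1.1]{CCSWa} & $\tilde O(k^2)$ & $(kFT)^{O(k)}$\\
\cite[Theorem 1.2]{CCSWa} & $\tilde O(k^{3.75})$ & $\tilde O(k^{3.75\omega})$\\
\cite[Theorem 1.4]{CCSWa} with \cite{Zhang} & $\tilde O(k^3)$ & $\tilde O(k^{3\omega})$\\
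\cite{CCSWb} & $\tilde O(k)$ & $\tilde O(k)$\\
Theorem~\ref{thm:main} & $\tilde O(k^3)$ & $\tilde O(k^6)$\\
Theorem~\ref{thm:linear}, part 1 & $\tilde O(k)$ & $\tilde O(k^2)$\\
\hline
\end{tabular}
\caption{Interpolation without a frequency gap, for constant $\epsilon$.}\label{tab}
\end{table}

\subsection{Related Works}
\paragraph{Earlier proofs.}
The proof in \cite{CCSWa} multiplies $x$ by a bandlimited filter from \cite{CP}. Such a filter cannot vanish outside the window, so the growth of $x$ there has to be controlled. The proof then groups the frequencies into clusters, shows that the clusters are almost orthogonal, calls the frequency estimator of \cite{SSWZ}, bounds the polynomial degrees through a frequency net, and finishes with active regression. None of these steps occurs in our proof of Theorem~\ref{thm:main}.

The closest work is \cite{CCSWb}, and we share its general plan: make $x$ sparse in a fixed system, then use an on-grid algorithm. That paper builds a Haar--Fourier basis, proves an $\ell_1$ bound on the coefficients of $x$ in it, and recovers them with the help of the discrete algorithms of \cite{GMS,HIKP}. Its list of $\tilde O(k)$ frequency estimates needs, in addition, almost orthogonal clusters and the extrapolation bound of \cite{Zhang}. We stay with ordinary Fourier series and import no algorithm or inequality for exponential sums. One pointwise estimate, Lemma~\ref{lem:decay}, gives both the number and the positions of the large coefficients.

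Earlier, Li, Liu, and Moitra \cite{LLM} found $\tilde O(k)$-sparse interpolations away from the ends of the window, with error measured against $\sum_j|\alpha_j|$.

\paragraph{Exponential sums.}
Annihilating filters go back to Prony, and products of cosines are a classical device in M\"untz-type approximation (see \cite{LK}). We have not seen them used as in Lemma~\ref{lem:decay}. The count in Theorem~\ref{thm:sparse} is an easy case of a Cartan-type estimate \cite{MF}.

Lemma~\ref{lem:boundary} is known: it follows, with a logarithm to spare, from the endpoint inequalities of K\'os and Erd\'elyi \cite{Erdelyi}. Our proof follows Hal\'asz's method of multiplying rotated copies of one polynomial (see \cite{Turan}). Recurrences of a similar length appear in \cite{CKPS,CP}, and our polynomial is a truncated discrete analogue of the multiplier in \cite{Zhang}.

\paragraph{Sparse Fourier transforms on the grid.}
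Guarantees like Lemma~\ref{lem:recover} are standard \cite{GGIMS,AGS,GMS,HIKP}. The proof we include adapts the Goldreich--Levin algorithm \cite{GL}, in Rackoff's pairwise independent form, to the circle. Sampling along random progressions, reading frequencies bit by bit, and iterating on the residual are as in \cite{GGIMS,GMS}.

\subsection{Discussion}
We have favored a short proof over the best bounds in two places.
\begin{enumerate}
\item All sums are evaluated directly, which makes the running time quadratic. We do not reprove the $\tilde O(k)$ running time or the frequency covering results of \cite{CCSWb}.
\item We do not optimize logarithmic factors. The explicit bound $O(k^2\log k\log\frac{kFT}\epsilon)$ of \cite[Corollary 4.2]{CCSWa} can be smaller than ours when $\log\frac{FT}{\epsilon}\ge k^{\Omega(1)}$.
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:overview} states the three lemmas. They are proved in Sections~\ref{sec:sparse} and~\ref{sec:recover} and combined in Section~\ref{sec:main}. Appendix~\ref{sec:proper} treats part 3 of Theorem~\ref{thm:linear}.

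\section{Preliminaries}\label{sec:prel}
An affine change of time maps the window to $[0,1]$ and the bandlimit to $2FT$, which we rename $F$. It preserves \eqref{eq:goal} and the output forms. From now on,
\[
\chi(t):=e^{2\pi\bi t},\qquad \|g\|:=\|g\|_{[0,1]},\qquad \cE:=\epsilon\|x\|^2+\|\eta\|^2 .
\]
By Markov's inequality, it suffices to prove $\E\|\tilde x-x\|^2=O(\cE)$.

For $g\in L^2[0,1]$, $n\in\Z$, and $A\subseteq\Z$, let
\[
\wh g(n):=\int_0^1g(t)\chi(-nt)\,\mathrm dt,\qquad \tail_A(g):=\sum_{n\in\Z\setminus A}|\wh g(n)|^2 .
\]
Parseval's identity $\|g\|^2=\sum_n|\wh g(n)|^2$ gives
\begin{equation}\label{eq:tail}
\tail_A(g_1)\le2\,\tail_A(g_2)+2\|g_1-g_2\|^2 .
\end{equation}
Convolution on $\R$ is denoted by $*$, and $b^{*r}$ is the $r$-fold convolution of $b$. Running time counts arithmetic operations and evaluations of elementary functions on real numbers.

\section{Overview}\label{sec:overview}
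\paragraph{The window function.}
We truncate $x$ by a function supported \emph{inside} $[0,1]$, so the size of $x$ elsewhere plays no role. Given a margin $\delta\in(0,1/4]$, let $r=O(\log\frac k{\delta\epsilon})$ be the least positive integer with $4^{2-r}r^2k^2/\delta^2\le\epsilon$, and set
\begin{equation}\label{eq:window}
h:=\frac{\delta}{2r},\qquad b:=\frac1h\mathbf 1_{[-h/2,h/2]},\qquad w:=\mathbf 1_{[\delta/2,1-\delta/2]}*b^{*r}.
\end{equation}
The function $b^{*r}$ is a probability density on $[-\delta/4,\delta/4]$. Hence $0\le w\le1$, $w$ vanishes outside $[0,1]$, and $w=1$ on $[\delta,1-\delta]$. A value of $w$ costs $r^{O(1)}$ time.\footnote{Explicitly, $w(t)=\Phi(t-\delta/2)-\Phi(t-1+\delta/2)$ for $\Phi(t):=\frac1{r!}\sum_{a=0}^r(-1)^a\binom ra\max\{t/h+r/2-a,0\}^r$.}

Our key lemma bounds each Fourier coefficient of $wx$ in terms of
\[
\sigma(\xi):=\sum_{j=1}^k\frac1{|f_j-\xi|}\in(0,\infty].
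\]
It involves neither the amplitudes nor the gaps between the frequencies.

\begin{lemma}\label{lem:decay}
If $n\in\Z$ and $\sigma(n)\le h$, then $|\wh{wx}(n)|\le\big(\frac{\sigma(n)}{2h}\big)^r\cdot\|x\|$.
\end{lemma}

A harmonic sum shows that only $O(\frac kh\log\frac kh)$ integers have $\sigma(n)>h$. So $wx$ is nearly sparse on the grid.

\paragraph{The margin.}
The second lemma says how small $\delta$ must be for $wx$ to be close to $x$.

\begin{lemma}\label{lem:boundary}
There is an explicit power of two $\delta_0\le1/4$ with $1/\delta_0=O(\frac{k^2}\epsilon\log\frac k\epsilon)$ such that every $k$-Fourier-sparse $x$ satisfies $\|x\|_{[0,\delta_0]}^2+\|x\|_{[1-\delta_0,1]}^2\le\epsilon\|x\|^2$.
\end{lemma}

\paragraph{Recovery.}
What remains is an on-grid problem.

\begin{lemma}\label{lem:recover}
Given $\epsilon$, an integer $s\ge1$, a power of two $N\ge2$, and query access to $g\in L^2[0,1]$, Algorithm~\ref{alg} takes $m=O(s\log^3\frac N\epsilon)$ samples and $O(m^2)$ time. It returns a signal $z$ with at most $m$ frequencies, all integers, such that for every set $A$ of at most $s$ integers in $[-N/2,N/2)$,
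\[
\E\|g-z\|^2\le2\,\tail_A(g)+\epsilon\|g\|^2 .
\]
\end{lemma}

For Theorem~\ref{thm:main}, we apply Lemma~\ref{lem:recover} once, to $wy$ with $\delta=\delta_0$. For Theorem~\ref{thm:linear}, we apply it with $\delta=1/4$ on $O(\log\frac1{\delta_0})$ subintervals.

\section{Sparsity on the Grid}\label{sec:sparse}
We first deduce the sparsity of $wx$ from Lemma~\ref{lem:decay}, and then prove Lemmas~\ref{lem:decay} and~\ref{lem:boundary}.

\begin{theorem}\label{thm:sparse}
Let $A:=\{n\in\Z:\sigma(n)>h\}$ and $B:=\lceil\frac8h\ln\frac{2k}h\rceil$. Then
\begin{enumerate}
\item $A$ is a union of at most $k$ runs of consecutive integers, and $|n|<F+k/h$ for $n\in A$;
\item $|A|\le kB$;
\item $\tail_A(wx)\le\epsilon\|x\|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The function $\sigma$ is convex on each interval containing no $f_j$, and it tends to $0$ at $\pm\infty$. So each component of $\{\xi\in\R:\sigma(\xi)>h\}$ contains some $f_j$. Also, $\sigma(n)>h$ forces $|f_j-n|<k/h$ for some $j$.

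(2) The terms of $\sigma(n)$ with $|f_j-n|>2k/h$ add up to at most $h/2$. For $n\in A$, the other terms therefore add up to at least $h/2$, and this stays true if each is capped at $1$. Summing over $n$,
\[
\frac h2|A|\le\sum_{j=1}^k\ \sum_{n:\,|f_j-n|\le2k/h}\min\Big\{1,\frac1{|f_j-n|}\Big\}\le k\Big(4+2\ln\frac{2k}h\Big)\le4k\ln\frac{2k}h,
\]
where the last step uses $h\le1/8$.

(3) For $n\notin A$, we have $\sigma(n)/h\le1$ and $|f_j-n|\ge1$ for all $j$. By Lemma~\ref{lem:decay} and Cauchy--Schwarz,
\[
\tail_A(wx)\le\frac{\|x\|^2}{4^rh^2}\sum_{n\notin A}\sigma(n)^2\le\frac{k\|x\|^2}{4^rh^2}\sum_{j=1}^k\sum_{n\notin A}\frac1{|f_j-n|^2}\le\frac{4k^2}{4^rh^2}\|x\|^2 .
\]
This is at most $\epsilon\|x\|^2$ by the choice of $r$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:decay}}
The signal $x_n(t):=x(t)\chi(-nt)$ has the nonzero frequencies $\lambda_j:=f_j-n$. Let $\mu$ be the distribution of the random shift
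\[
S:=\sum_{j=1}^k\pm\frac1{4\lambda_j}
\]
with independent uniform signs. Then $|S|\le\sigma(n)/4\le h/4$. Moreover, $\E\chi(\lambda S)=\prod_j\cos\frac{\pi\lambda}{2\lambda_j}$ vanishes at $\lambda=\lambda_1,\ldots,\lambda_k$. So $\E x_n(t+S)=0$ for all $t$, and every integrable $\phi$ satisfies
\begin{equation}\label{eq:annihilate}
\int_\R(\phi*\mu)(t)\,x_n(t)\,\mathrm dt=\int_\R\phi(t)\,\E x_n(t+S)\,\mathrm dt=0 .
\end{equation}

Replace each factor $b$ of $w$ by $b-b*\mu$, and call the result
\[
v:=\mathbf 1_{[\delta/2,1-\delta/2]}*(b-b*\mu)^{*r}.
\]
When we expand the power, every term other than $w$ has the form $\phi*\mu$. By \eqref{eq:annihilate},
\[
\wh{wx}(n)=\int_\R w\,x_n=\int_\R v\,x_n .
\]
The function $b-b*\mu$ is supported in $[-h,h]$ and $rh=\delta/2$, so $v$ is supported in $[0,1]$. Shifting the box $b$ by $S$ changes it by $2|S|/h$ in $L^1$. Hence $\|b-b*\mu\|_{L^1}\le\frac{\sigma(n)}{2h}$, and $|v|\le(\frac{\sigma(n)}{2h})^r$ everywhere. The lemma follows because $\int_0^1|x_n|\le\|x\|$. \qed

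\subsection{Proof of Lemma~\ref{lem:boundary}}
Let $\gamma:=\frac\epsilon{12k}$, $\rho:=e^{-\gamma}$, and $d:=\lceil\frac1\gamma\ln\frac1\gamma\rceil$, so that $\rho^d\le\gamma$. Let $\delta_0$ be the largest power of two with $(kd+1)\delta_0\le1$. The degree-$d$ polynomial
\[
p(\zeta):=(1-\zeta)\cdot\frac{1-(\rho\zeta)^d}{1-\rho\zeta}
\]
has $p(0)=1$ and $p(1)=0$. On the unit circle, $|1-\rho\zeta|^2=(1-\rho)^2+\rho|1-\zeta|^2$, so $|p(\zeta)|^2\le(1+\gamma)^2/\rho\le e^{3\gamma}$. Write
\[
P(\zeta):=\prod_{j=1}^kp\big(\chi(-f_j\delta_0)\,\zeta\big)=1+\sum_{a=1}^{kd}c_a\zeta^a .
\]
Parseval's identity gives $\sum_a|c_a|^2\le e^{3k\gamma}-1\le\epsilon/2$. Since $P(\chi(f_j\delta_0))=0$ for every $j$, we have $x(t)=-\sum_ac_a\,x(t+a\delta_0)$. By Cauchy--Schwarz,
\[
\|x\|_{[0,\delta_0]}^2\le\frac\epsilon2\sum_{a=1}^{kd}\int_0^{\delta_0}|x(t+a\delta_0)|^2\,\mathrm dt\le\frac\epsilon2\|x\|^2 .
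\]
The same bound for $x(1-t)$ handles the other end. \qed

\section{Recovery on the Grid}\label{sec:recover}
This section proves Lemma~\ref{lem:recover}. We extend $g$ with period $1$ and set
\[
J:=\log_2N,\qquad M:=64s(J+1),\qquad R:=\lceil\log_2(1/\epsilon)\rceil .
\]
Along a progression with step $u$, a frequency $n$ appears as $nu\bmod1$. Procedure \textsc{Locate} tries $M$ guesses $\theta$ for this value, and reads the bits of $n$ from phases.

\begin{algorithm}[ht]
\caption{Recover a Sparse Fourier Series}\label{alg}
\begin{algorithmic}[1]
\Procedure{Locate}{$g$}
\State Draw $\tau,u,\theta_0$ independently and uniformly from $[0,1)$
\State Query $g(\tau+au+2^{-j})$ for $0\le a<M$ and $0\le j\le J$
\For{$\theta\in\theta_0+\{0,\frac1M,\ldots,\frac{M-1}M\}$}
\State $G_j\gets\frac1M\sum_{a=0}^{M-1}g(\tau+au+2^{-j})\chi(-a\theta)$ for $0\le j\le J$
\State List the integer $n\in[-\frac N2,\frac N2)$, if any, with $\operatorname{Re}\big(G_j\overline{G_0}\,\chi(-n2^{-j})\big)>0$ for $1\le j\le J$\label{line:bits}
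\EndFor
\State \Return the set of listed integers
\EndProcedure
\Procedure{Recover}{$g$}
\State $L\gets\emptyset$ and $z\gets0$
\For{$R$ rounds}
\State $g'\gets g-z$ and $L\gets L\cup\textsc{Locate}(g')$
\State Query $g'$ at $4MR$ fresh independent uniform points $t\in[0,1)$
\State For each $n\in L$, add the average of $g'(t)\chi(-nt)$ over these points to $\wh z(n)$
\EndFor
\State \Return $z$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The $j$-th expression in line~\ref{line:bits} depends only on $n\bmod2^j$, and it changes sign when $2^{j-1}$ is added to $n$. So at most one $n$ qualifies, and it is found bit by bit in $O(J)$ time. In particular, $|L|\le MR$ throughout.

\begin{claim}\label{clm:locate}
For every $g\in L^2[0,1]$ and integer $n\in[-N/2,N/2)$,
\[
|\wh g(n)|^2\cdot\Pr[n\notin\textsc{Locate}(g)]\le\frac{\|g\|^2}{4s}.
\]
\end{claim}

\begin{proof}
Assume $\wh g(n)\ne0$. Consider the guess $\theta\equiv nu+\beta\pmod1$ with $\beta\in[-\frac1{2M},\frac1{2M})$. Because $\theta_0$ is uniform, $\beta$ is independent of $(\tau,u)$, and we condition on it. For this guess and a fixed $j$, put $t_a:=\tau+au+2^{-j}$ and
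\[
Z_j:=\chi\big(-n(\tau+2^{-j})\big)\,G_j=\frac1M\sum_{a=0}^{M-1}g(t_a)\chi(-nt_a)\,\chi(-a\beta).
\]
Modulo $1$, the points $t_a$ are uniform and pairwise independent. So $Z_j$ has variance at most $\|g\|^2/M$ and mean $c:=\wh g(n)\cdot\frac1M\sum_a\chi(-a\beta)$. This mean does not depend on $j$, and summing the geometric series gives $|c|\ge\frac2\pi|\wh g(n)|\ge\frac12|\wh g(n)|$.

By Chebyshev's inequality and a union bound, $|Z_j-c|<|c|/2$ holds for all $0\le j\le J$, except with probability at most
\[
\frac{16(J+1)\|g\|^2}{M|\wh g(n)|^2}=\frac{\|g\|^2}{4s|\wh g(n)|^2}.
\]
When it holds, each $Z_j$ makes an angle less than $\pi/6$ with $c$. Then $Z_j\overline{Z_0}=G_j\overline{G_0}\,\chi(-n2^{-j})$ has positive real part for every $j$, so $n$ is listed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recover}]
Condition on the state at the start of a round, with residual $g'$. At the end of the round, the Fourier coefficients of $g-z$ are of three kinds.
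\begin{enumerate}
\item For $n\in L$, the coefficient is the error of an unbiased estimate of $\wh{g'}(n)$ with variance at most $\|g'\|^2/(4MR)$. The expected total energy of these is at most $\|g'\|^2/4$.
\item For $n\in A\setminus L$, it is $\wh{g'}(n)$. By Claim~\ref{clm:locate}, the expected total energy is at most $\|g'\|^2/4$.
\item For $n\notin A\cup L$, it is $\wh g(n)$. The total energy is at most $\tail_A(g)$.
\end{enumerate}
So $\E\|g-z\|^2\le\frac12\|g'\|^2+\tail_A(g)$. After $R$ rounds, $\E\|g-z\|^2\le2^{-R}\|g\|^2+2\,\tail_A(g)$.

The number of samples is $m=RM(J+1+4R)=O(s\log^3\frac N\epsilon)$. Evaluating $z$ and all the averages directly takes $O(m^2)$ time.
\end{proof}

\section{Main Results}\label{sec:main}
Both theorems use the following combination of Theorem~\ref{thm:sparse} and Lemma~\ref{lem:recover}.

\begin{corollary}\label{cor:interior}
For $\delta\in[\delta_0,1/4]$ and $w$ as in \eqref{eq:window}, we can use $m=\tilde O(k/\delta)$ samples of $y$ and $\tilde O(m^2)$ time to find a signal $z$ with at most $m$ frequencies, all integers, such that $\E\|z-wx\|^2\le14\,\cE$.
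\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg} on $g:=wy$, with $s:=kB$ and the least power of two $N\ge2(F+k/h)$. Lemma~\ref{lem:recover} applies to the set $A$ of Theorem~\ref{thm:sparse}. Since $\|g-wx\|\le\|\eta\|$, inequality \eqref{eq:tail} gives $\tail_A(g)\le2\cE$. Also $\epsilon\|g\|^2\le2\cE$. Hence $\E\|g-z\|^2\le6\cE$, and $\E\|z-wx\|^2\le12\cE+2\|\eta\|^2\le14\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:interior} with $\delta=\delta_0$, so that $m=\tilde O(k^3/\epsilon)$ and $B=\tilde O(k^2/\epsilon)$. Lemma~\ref{lem:boundary} gives $\|x-wx\|^2\le\epsilon\|x\|^2$, and therefore $\E\|z-x\|^2=O(\cE)$.

It remains to put $z$ in the stated form. Partition $\Z$ into blocks of $B$ consecutive integers. Let $z'$ keep the coefficients of $z$ in the $3k$ blocks of largest energy. A run of $l$ integers meets at most $l/B+2$ blocks, so by Theorem~\ref{thm:sparse} the set $A$ meets at most $3k$ blocks. By the choice of $z'$ and \eqref{eq:tail},
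\[
\|z-z'\|^2\le\tail_A(z)\le2\epsilon\|x\|^2+2\|z-wx\|^2 .
\]

Let $\tilde f_j$ be the first integer of the $j$-th kept block. For $n$ in this block, write $\chi(nt)=\chi(\tilde f_jt)\,\chi((n-\tilde f_j)t)$. Replace the last factor by the first $D:=35B+\lceil\log_2(3kB/\epsilon)\rceil$ terms of its Taylor series, at an error of at most $(2\pi B)^D/D!\le2^{-D}$ on $[0,1]$. In $O(kBD)$ time, this turns $z'$ into $\tilde x=\sum_{j=1}^{3k}\chi(\tilde f_jt)q_j(t)$ with $\deg q_j<D=\tilde O(k^2/\epsilon)$. By Cauchy--Schwarz,
\[
\|\tilde x-z'\|^2\le4^{-D}\cdot3kB\cdot\|z\|^2\le\epsilon\|z\|^2\le2\epsilon\|x\|^2+\|z-x\|^2 .
\]
Together these bounds give $\E\|\tilde x-x\|^2=O(\cE)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}, parts 1 and 2]
The intervals $[2^{-i},2^{1-i}]$ for $2\le i\le\log_2(1/\delta_0)$ and their reflections about $1/2$ tile $[\delta_0,1-\delta_0]$. There are $O(\log\frac k\epsilon)$ of them. For such an interval $I$, let $I^*$ have the same center and twice the length. Every $I^*$ lies in $[0,1]$, and no point lies in more than six of them.

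Rescaling $I^*$ to $[0,1]$ maps $I$ to $[1/4,3/4]$ and leaves $x$ a $k$-Fourier-sparse signal with bandlimit $F$. So Corollary~\ref{cor:interior} with $\delta=1/4$ takes $\tilde O(k)$ samples and $\tilde O(k^2)$ time to find $z_I$ with
\[
\E\|z_I-x\|_I^2\le14\big(\epsilon\|x\|_{I^*}^2+\|\eta\|_{I^*}^2\big).
\]
Let $\tilde x:=z_I$ on each $I$, and $\tilde x:=0$ outside $[\delta_0,1-\delta_0]$. Summing over $I$ and using Lemma~\ref{lem:boundary}, we get $\E\|\tilde x-x\|^2\le85\,\cE$. This proves part 1.

For part 2, regard $\tilde x$ as an observation of $x$ with noise $\tilde x-x$, and run the algorithm of Theorem~\ref{thm:main} on it with fresh randomness. Each query costs $\tilde O(k)$ time and no sample of $y$. The expected squared error is $O(\epsilon\|x\|^2+\E\|\tilde x-x\|^2)=O(\cE)$.
\end{proof}

\appendix
\section{Proof of Part 3 of Theorem~\ref{thm:linear}}\label{sec:proper}
We round the output $\tilde x$ of part 1 to a frequency net. The net and the integral operator below are from \cite[Section 4]{CCSWa}. We shorten their argument by applying the operator to $x$ itself.

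Suppose that $f$ is a frequency of $x$ and $f'$ is not. Define
\[
x^\sharp(t):=x(t)+2\pi\bi(f'-f)\int_0^t\chi\big(f'(t-\tau)\big)\,x(\tau)\,\mathrm d\tau .
\]
This map sends $\chi(\lambda t)$ to $\frac{\lambda-f}{\lambda-f'}\chi(\lambda t)+\frac{f-f'}{\lambda-f'}\chi(f't)$, so it replaces the frequency $f$ by $f'$. The integral has modulus at most $\|x\|$ on $[0,1]$, so $\|x^\sharp-x\|\le2\pi|f'-f|\cdot\|x\|$.

Let $\mathcal N:=\frac\epsilon{40k^2}\Z\cap[-F,F]$. At least $2k$ points of $\mathcal N$ lie within $\frac\epsilon{20k}$ of each $f_j$. We can therefore choose distinct $f_1',\ldots,f_k'\in\mathcal N\setminus\{f_1,\ldots,f_k\}$ with $|f_j'-f_j|\le\frac\epsilon{20k}$. Replacing the frequencies one at a time gives a $k$-Fourier-sparse $x'$ with frequencies in $\mathcal N$ and
\[
\|x'-x\|\le\Big(\big(1+\tfrac\epsilon{2k}\big)^k-1\Big)\|x\|\le\epsilon\|x\| .
\]

The algorithm projects $\tilde x$ onto the span of each set of $k$ waves with frequencies in $\mathcal N$, and returns the projection $x''$ nearest to $\tilde x$. All the inner products have closed forms, so this takes $(kF/\epsilon)^{O(k)}$ time and no further samples. Since $\|x''-\tilde x\|\le\|x'-\tilde x\|$, we have $\|x''-x\|\le2\|\tilde x-x\|+\epsilon\|x\|$. Hence $\E\|x''-x\|^2=O(\cE)$. \qed

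\end{document}
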